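\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\md}{\mathsf{mid}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Designing Information Beyond the Forest:\\ The Approximation Threshold Is $1/e$}
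\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multi-channel Bayesian persuasion, some receivers see everything that certain other receivers see. With a binary state, binary actions and a modular sender's utility, an optimal signaling scheme can be computed efficiently when this hierarchy is a forest. For general hierarchies, no constant-factor approximation was known. We show that the approximation threshold of the general problem is exactly $1/e$.

On the positive side, we give a polynomial-time $1/e$-approximation for every hierarchy. It rests on a structural theorem. Whenever target belief distributions respect the hierarchy in the Blackwell order, a single scheme with nested signals preserves a $1/e$ fraction of every upper tail of every target, in each state. The constant $1/e$ in this theorem is best possible. On the negative side, building on the recent proof of the Unique Games Conjecture, we show that approximating the sender's optimal value within $1/e+\epsilon$ is NP-hard, even if she only counts adopters and the hierarchy has constant depth. Finally, with $k$ states we obtain an $\Omega(1/(k\log k))$-approximation for every hierarchy, and the exponent of $k$ cannot be improved unless $NP\subseteq ZPP$.
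\end{abstract}

\section{Introduction}
\label{sec:intro}
A sender who addresses a large audience rarely controls who overhears what. Reports are forwarded to supervisors, and advertisements placed on different platforms reach overlapping audiences. Any such pattern of access constrains the sender only through a \emph{hierarchy}, which records who sees everything that someone else sees~\cite{GP25,BTXZ22}. Algorithms for information design under a hierarchy have so far needed it to be tree-like or shallow. This paper removes both restrictions for the most basic objective, the weighted number of persuaded receivers, and determines the best guarantee attainable in polynomial time.

\paragraph{A leading example.} A software vendor (\emph{sender}) offers a product of uncertain quality (\emph{state}) to the units of a matrix organization. The head of each unit (\emph{receiver}) buys if he is confident enough that the product is good. He reads all the material sent to anyone who reports to him, directly or indirectly. An engineering team typically reports both to a product director and to a regional director, who in turn report to the same executive. Reporting lines therefore split and merge, and they do not form a forest. The vendor earns a fixed margin from each unit that buys.

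\paragraph{The model.} We use the framework of Zabarnyi~\cite{Zab26}, which adds a hierarchy to the private persuasion model of~\cite{AB19,BB16}, but we allow the hierarchy to be any directed graph. The state is binary. Each receiver \emph{adopts} when his posterior reaches a personal threshold. The sender commits to a \emph{signaling scheme}, and her utility is \emph{modular}: it is a nonnegative weighted count of the adopters.

\paragraph{The focus.} For forests, this problem is solved exactly by a linear program (LP)~\cite{Zab26}, which sharpens an approximation scheme of~\cite{BTXZ22}. The LP chooses a distribution of posteriors for each receiver separately. It only asks that superiors be more informed than subordinates in the sense of Blackwell. A theorem of Brooks, Frankel and Kamenica~\cite{BFK22} then turns any such choice into actual signals. That theorem is specific to forests, as the next example shows. Beyond forests, the best general guarantee we are aware of comes from serving one layer of the hierarchy at a time, as in~\cite{Zab26}, and it decays linearly with the depth. We therefore ask: \textbf{How well can the sender's optimal value be approximated in polynomial time when the hierarchy is arbitrary?}

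\begin{example}
\label{ex:diamond}
Let the prior be uniform. Receiver $1$ dominates receivers $2$ and $3$, and both of them dominate receiver $4$. Consider the target distributions of the posteriors $p_1,\ldots,p_4$ in Table~\ref{tab:diamond}. Each superior's distribution is a mean-preserving spread of that of each subordinate.

Still, no scheme induces these targets. Posteriors form a martingale along the hierarchy, so $p_4=2/3$ forces $p_2=2/3$. The event $p_2=0$ implies $p_1=0$, and the two events have the same probability, so they coincide. Hence $p_4=2/3$ implies $p_1\ge 1/2$. Receiver $3$ knows $p_4$, and $p_3$ is his conditional expectation of $p_1$, so $p_4=2/3$ also implies $p_3\ge1/2$. But the first of these events should have probability $1/2$, and the second only $1/4$.
\end{example}

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
posterior & $0$ & $1/3$ & $1/2$ & $2/3$ & $1$ \\ \hline
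receiver $1$ & $1/4$ & & $1/2$ & & $1/4$ \\ \hline
receiver $2$ & $1/4$ & & & $3/4$ & \\ \hline
receiver $3$ & & $3/4$ & & & $1/4$ \\ \hline
receiver $4$ & & $1/2$ & & $1/2$ & \\ \hline
\end{tabular}
\end{center}
\caption{Blackwell-ordered targets that nested signals cannot induce. Obstructions of this kind are known~\cite{BFK22,Jui16}.}\label{tab:diamond}
\end{table}

\paragraph{Overview of results.} Our first main result says that such obstructions cannot accumulate beyond a universal constant. For any hierarchy and any Blackwell-ordered targets, there is a scheme under which every receiver reaches every threshold with at least $1/e$ of his target probability, in each state (Theorem~\ref{thm:round}). Applying it to the LP gives a polynomial-time $1/e$-approximation for every hierarchy (Theorem~\ref{thm:alg}). The guarantee does not depend on the depth, the prior or the thresholds.

Our second main result is that $1/e$ is optimal. For every $\epsilon>0$, approximating the sender's optimal value within $1/e+\epsilon$ is NP-hard (Theorem~\ref{thm:hard}). This holds for the utility $u(S)=|S|$, which is at once modular, symmetric, submodular and supermodular. The reduction is from Unique Games, whose hardness was conjectured by Khot~\cite{Kho02} and established in a recent preprint~\cite{OAI26}. A reader who prefers not to rely on that preprint may read Theorem~\ref{thm:hard} as conditional on Khot's conjecture. Nothing else in the paper depends on it. In particular, the same construction shows unconditionally that the constant in the structural theorem is sharp (Corollary~\ref{cor:gap}).

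Finally, we address the case of more than two states, which was raised in~\cite{Zab26}. With $k$ states, we obtain an $\Omega(1/(k\log k))$-approximation for every hierarchy, in time polynomial also in $k$ (Proposition~\ref{pro:many}).

\paragraph{Our methodology.} With two states, an experiment is described by a concave function that is also a cumulative distribution function. In this description the Blackwell order becomes first-order stochastic dominance. Unlike mean-preserving spreads, stochastic dominance on the line can be realized on any partial order, by using a common quantile. We convert the common quantile into signals through a sequential search. All receivers follow the same sequence of trials, and each stops at his first success. Better-informed receivers use stricter trials, so they stop later and know everything that their subordinates know.

For the hardness result, we first build a hierarchy of constant size in which every scheme leaks a common quantile to the receivers. Once it is leaked, an inequality for chains caps the sender at $1/e$ of the LP value. We then replace each receiver by many copies, wired according to a unique game. A good labeling lets the copies carry independent noise, which hides the quantile. If there is no good labeling, the copies must agree, and the leak reappears.

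\subsection{Related Work}
\label{sub:related}
Bayesian persuasion was introduced by Kamenica and Gentzkow~\cite{KG11}. Its multi-receiver version without externalities has been studied algorithmically under private and public signaling~\cite{AB19,BB16,DX17}. Galperti and Perego~\cite{GP25} and Babichenko, Talgam-Cohen, Xu and Zabarnyi~\cite{BTXZ22} showed that general communication structures reduce to hierarchies. The latter paper asks how the graph structure of the hierarchy governs tractability. Haghtalab, Qiao and Yang~\cite{HQY25} study leaks that the sender does not know in advance.

The closest work is~\cite{Zab26}, whose LP we use. Outside forests, that paper rules out an FPTAS for a three-valued symmetric utility, already at depth one. Earlier, \cite{BTXZ22} proved NP-hardness for separable supermajority utilities, and Candogan, Guo and Xu~\cite{CGX20} proved NP-hardness in a spillover model with a continuum of states. These results do not determine an approximation ratio, and they do not cover modular utilities with a binary state. Our hard instances, in exchange, need a large constant depth and a small constant prior.

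Theorem~\ref{thm:round} is a quantitative counterpart of~\cite{BFK22}. In probabilistic terms, it concerns martingales with prescribed marginals. These exist when the index set is totally ordered~\cite{Str65,Kel72}, and may fail to exist when it is partially ordered~\cite{Jui16}. The quantile coupling is classical; see~\cite{FM01} for its scope on partial orders. Our search is in the spirit of Skorokhod embeddings that stop according to a running extremum~\cite{AY79,Per86}.

The reduction uses the long-code method for strict constraints~\cite{KR08,BK09,Sve13}. Kumar, Manokaran, Tulsiani and Vishnoi~\cite{KMTV11} used this method to turn LP gaps into hardness for monotone covering and packing problems. Their theorem does not apply here, since a solution to our problem is a pair of distributions, and a receiver's incentives depend on his entire view. We also use a correlation bound of Mossel~\cite{Mos10}, and random triples whose pairs are almost indistinguishable, as in Jakobsen~\cite{Jak15}.

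\subsection{Paper Outline}
Section~\ref{sec:prelim} sets up the model, and Section~\ref{sec:lp} presents the LP. Section~\ref{sec:alg} proves the structural theorem and derives the algorithm. Section~\ref{sec:hard} proves the matching hardness result. Section~\ref{sec:many} treats more than two states, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}
There are a sender (she) and receivers $[n]=\{1,\ldots,n\}$ (each he). The state $\omega\in\{0,1\}$ equals $1$ with prior probability $\mu\in(0,1)$. We write $\Pr_\omega$ and $\E_\omega$ for probability and expectation conditional on the state. All input numbers are rational.

\paragraph{Communication hierarchies.} A \emph{hierarchy} is a directed graph $G=([n],E)$, possibly with cycles. Receiver $i$ \emph{dominates} $j$, written $i\succeq j$, if $i=j$ or $G$ has a directed path from $i$ to $j$. A \emph{signaling scheme} specifies, for each state, a joint distribution of one message per receiver. The \emph{observation} $\sigma_i$ of receiver $i$ is the list of the messages of all $j\preceq i$. The empty graph gives private persuasion, and a strongly connected graph gives public persuasion.

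Any system of channels can be treated in this way~\cite{GP25,BTXZ22}. Discard the receivers who see no channel, and let $i\succeq j$ if $i$ sees all the channels that $j$ sees. To deliver the message of $j$, split it into random shares whose bitwise sum is the message, one share on each of his channels.

\paragraph{The sender's optimization problem.} Receiver $i$ forms the posterior $p_i=\Pr[\omega=1\mid\sigma_i]$ and adopts iff $p_i\ge t_i$, where $t_i\in(0,1]$ is his \emph{threshold}. If $S$ is the set of adopters, the sender gets $u(S)=\sum_{i\in S}\lambda_i$ with $\lambda_i\ge0$. Our algorithms also allow weights $\lambda_i^\omega\ge0$ that depend on the state. The \emph{value} of a scheme is the sender's expected utility, and $V^*$ is the optimal value. We consider finite message sets throughout.\footnote{This loses nothing. Replace each message by the action of its recipient. Every new observation is a function of the old one and contains the receiver's own old action, so whoever adopted still adopts.}

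\paragraph{Likelihood ratios.} Let $L_i=\Pr_1[\sigma_i]/\Pr_0[\sigma_i]\in[0,\infty]$ be the likelihood ratio of the realized observation. Then
\[
p_i\ge t\iff L_i\ge c(t):=\frac{t(1-\mu)}{(1-t)\mu}.
\]
We call $c(t_i)$ the \emph{ratio threshold} of receiver $i$.

\paragraph{Experiments and potentials.} An \emph{experiment} is a pair of distributions $\Pr_0,\Pr_1$ on a finite set of signals. A \emph{garbling} is a random map applied to the signal independently of the state. We identify a finitely supported distribution $\pi$ of posteriors with mean $\mu$ with the experiment whose signal is the posterior. The \emph{potential} of an experiment with likelihood ratio $L$ is
\begin{equation}
\label{eq:phi}
\varphi(x):=\sum_\sigma\min\{{\Pr}_1[\sigma],\,x\,{\Pr}_0[\sigma]\}=\E_1[\min\{1,x/L\}],\qquad 0\le x<\infty,
\end{equation}
and $\varphi(\infty):=\Pr_1[L<\infty]$. It is concave, nondecreasing and piecewise linear, and $\varphi(0)=0$. For every finite $c>0$, its slope on $[0,c]$ is at least $\Pr_0[L\ge c]$. Garbling can only increase it. Bayes' rule gives, for $0\le t<1$,
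\begin{equation}
\label{eq:bayes}
\E[(t-p)^+]=(1-t)\mu\,\bigl(c(t)-\varphi(c(t))\bigr).
\end{equation}
A family $\pi_1,\ldots,\pi_n$ is \emph{Blackwell-monotone} if $\pi_i$ is a mean-preserving spread of $\pi_j$ whenever $i\succeq j$, that is, $\E_{\pi_i}[(t-p)^+]\ge\E_{\pi_j}[(t-p)^+]$ for all $t$. By~\eqref{eq:bayes}, this says that the potentials satisfy $\varphi_i\le\varphi_j$ whenever $i\succeq j$.

\section{Warm-Up: The Blackwell Relaxation}
\label{sec:lp}
Let $\Theta=\{0,1,t_1,\ldots,t_n\}$. The following LP was used for forests in~\cite{Zab26}. Its variable $x_{i,\tau}\ge0$ is the probability that $p_i=\tau$, for $\tau\in\Theta$.
\begin{equation}
\label{lp}
\begin{aligned}
\max\quad&\sum_{i}\sum_{\tau\ge t_i}x_{i,\tau}\bigl(\tau\lambda_i^1+(1-\tau)\lambda_i^0\bigr)\\
\text{s.t.}\quad&\sum_\tau x_{i,\tau}=1,\qquad\sum_\tau\tau x_{i,\tau}=\mu&& i\in[n]\\
&\sum_\tau(t-\tau)^+x_{i,\tau}\ge\sum_\tau(t-\tau)^+x_{j,\tau}&&(i,j)\in E,\ t\in\Theta.
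\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:lp}
For every hierarchy, the value of LP~\eqref{lp} is at least $V^*$, and every feasible solution is a Blackwell-monotone family.
\end{lemma}

\begin{proof}
The posterior distributions induced by a scheme are Blackwell-monotone, because $\sigma_j$ is a function of $\sigma_i$ when $i\succeq j$. Split every posterior between its two neighbors in $\Theta$, preserving its mean. For $t\in\Theta$, the function $(t-p)^+$ is affine between neighbors, so we obtain a feasible solution. A posterior $p\ge t_i$ is split between points that are both at least $t_i$, and the payoff is affine there. Hence the objective is at least the value of the scheme.

For a feasible solution, both sides of the last constraint are affine in $t$ between neighbors in $\Theta$. The constraint therefore holds for all $t\in[0,1]$.
\end{proof}

\section{Approximate Tractability for Every Hierarchy}
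\label{sec:alg}

\begin{theorem}
\label{thm:round}
Let $\pi_1,\ldots,\pi_n$ be a Blackwell-monotone family for an arbitrary hierarchy $G$. Suppose that the union of their supports has at most $m$ points in $(0,1)$, where $m\ge1$, and let $K=(1+1/m)^m<e$. Then there is a signaling scheme such that for every receiver $i$, every $t\in(0,1]$ and every state $\omega$,
\[
{\Pr}_\omega[p_i\ge t]\ \ge\ \frac1K\,\Pr_{p\sim\pi_i}[p\ge t\mid\omega].
\]
The scheme can be computed and sampled in polynomial time, and so can each receiver's distribution of posteriors.
\end{theorem}

The idea is as follows. In state $1$, draw a uniform quantile $z$, and aim to give receiver $i$ the likelihood ratio $K\varphi_i^{-1}(z)$. A signal with likelihood ratio $y$ turns a mass $dz$ of state $1$ into a mass $dz/y$ of state $0$. Suppose that the target reaches ratio $c$ with probability $q$ in state $0$. Then the substitution $z=\varphi_i(x)$ suggests that our scheme reaches $c$ with probability at least $\int_{c/K}^c q\,dx/(Kx)=q\ln K/K$. This is maximized at $K=e$.

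This computation ignores the fact that state $0$ has total mass only $1$, whereas all quantiles together may demand much more. We therefore test the quantiles one after another, from the top down, so that state-$0$ mass left unused by one test is available to the next. The resulting loss turns out to be offset by the state-$1$ mass of the quantiles that have not been tested yet.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $\varphi_i$ be the potential of $\pi_i$. Let $C\subset(0,\infty]$ be the set of positive likelihood ratios that occur in the targets. It has at most $m$ finite elements.

\paragraph{Step 1: Constructing the scheme.} List the distinct numbers among $0$, $1$ and $\varphi_i(c/K)$, for $i\in[n]$ and $c\in C$, as $1=z_0>z_1>\dots>z_R=0$. Put $\delta_k=z_{k-1}-z_k$ and
\[
y_i(z)=\max\bigl(\{0\}\cup\{c\in C:\varphi_i(c/K)\le z\}\bigr).
\]
On $[z_k,z_{k-1})$ the function $y_i$ is constant; call its value $y_{ik}$. Define the \emph{cutoffs}
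\[
a_{ik}=\frac{\delta_k}{\max\{y_{ik},z_{k-1}\}-z_k}\in[0,1],
\]
so that $a_{ik}=0$ when $y_{ik}=\infty$. If $i\succeq j$, then $\varphi_i\le\varphi_j$. Hence $y_{ik}\ge y_{jk}$ and $a_{ik}\le a_{jk}$.

The sender draws $X_1,\ldots,X_R$ independently and uniformly from $(0,1]$. If $\omega=1$, she also draws an index $\kappa$ with $\Pr[\kappa=k]=\delta_k$, and she overwrites $X_\kappa$ with $0$. The message of receiver $i$ is the time of his first success,
\[
T_i=\min\{k:X_k\le a_{ik}\},
\]
with $T_i=\infty$ if there is none. To sample the messages, it suffices to locate each $X_k$ among $n$ rational cutoffs.

\paragraph{Step 2: Computing the posteriors.} Suppose that $T_i=k<\infty$ and $j\preceq i$. Then $X_k\le a_{jk}$, so $T_j\le k$, and $T_j$ is determined by $X_1,\ldots,X_{k-1}$. Every observation of receiver $i$ with $T_i=k$ is therefore an event of the form
\[
\{(X_1,\ldots,X_{k-1})\in A,\ X_k\le a_{ik}\},\qquad A\subseteq\prod_{l<k}(a_{il},1].
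\]
Let $|A|$ be the volume of $A$. In state $0$ this event has probability $|A|a_{ik}$. In state $1$ it is impossible if $\kappa<k$, and $\Pr[\kappa>k]=z_k$, so its probability is $|A|(\delta_k+z_ka_{ik})$. Consequently,
\begin{equation}
\label{eq:LR}
T_i=k\quad\Longrightarrow\quad L_i=z_k+\delta_k/a_{ik}=\max\{y_{ik},z_{k-1}\}.
\end{equation}
Taking $A$ to be the whole product gives the distribution of $T_i$, and thus of $p_i$, in each state.

Now fix $i$, and write $\varphi=\varphi_i$ and $y=y_i$. Let $L$ be the likelihood ratio of the target $\pi_i$. It suffices to compare the tails at a ratio $c\in C$, since any other ratio can be raised to the next element of $C$ without changing the target's tail (which is zero if there is no such element). Let $k^*$ satisfy $z_{k^*}=\varphi(c/K)$. For $k\le k^*$ we have $y_{ik}\ge c$. By~\eqref{eq:LR}, $T_i\le k^*$ implies $L_i\ge c$.

\paragraph{Step 3: The guarantee in state $1$.} We have $T_i\le\kappa$. By~\eqref{eq:phi} and $K\ge2$,
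\[
{\Pr}_1[T_i\le k^*]\ge1-\varphi(c/K)\ge\Bigl(1-\frac1K\Bigr){\Pr}_1[L\ge c]\ge\frac1K{\Pr}_1[L\ge c].
\]

\paragraph{Step 4: The guarantee in state $0$.} Let $q=\Pr_0[L\ge c]$. We may assume that $q>0$, so $c$ is finite. If $a_{ik}=1$ for some $k\le k^*$, then $T_i\le k^*$ surely. Otherwise $y_{ik}>z_{k-1}$ for all $k\le k^*$, and
\[
1-a_{ik}=\exp\Bigl(-\int_{z_k}^{z_{k-1}}\frac{dz}{y_{ik}-z}\Bigr).
\]
Multiplying over $k\le k^*$ gives
\[
{\Pr}_0[T_i>k^*]=e^{-J},\qquad J=\int_{\varphi(c/K)}^1\frac{dz}{y(z)-z}.
\]

For $w\ge c$, let $\lfloor w\rfloor_C$ be the largest element of $C$ that is at most $w$. On $[0,c]$ the slope of $\varphi$ is at least $q>0$. Hence, for $x\in[c/K,c)$ we have $y(\varphi(x))=\lfloor Kx\rfloor_C$ and $\varphi(x)\ge qx\ge(q/K)\lfloor Kx\rfloor_C$. Substituting $z=\varphi(x)$ on this range, and dropping the rest of the integral, we get
\[
J\ge\int_{c/K}^c\frac{q\,dx}{(1-q/K)\lfloor Kx\rfloor_C}=\frac{q}{K-q}\int_c^{Kc}\frac{dw}{\lfloor w\rfloor_C}.
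\]
The points of $C$ cut $[c,Kc)$ into at most $m$ intervals. Let $\rho_1,\ldots,\rho_m$ be the ratios of their endpoints, padded with ones. Their product is $K$. By the inequality of arithmetic and geometric means, the last integral satisfies
\[
\int_c^{Kc}\frac{dw}{\lfloor w\rfloor_C}=\sum_{l=1}^m(\rho_l-1)\ge m(K^{1/m}-1)=1.
\]
Thus $J\ge q/(K-q)$, and $\Pr_0[T_i\le k^*]=1-e^{-J}\ge J/(1+J)\ge q/K$.
\end{proof}

\begin{theorem}
\label{thm:alg}
For every hierarchy and every modular sender's utility, possibly with state-dependent weights, one can compute in polynomial time a signaling scheme whose value is at least $(1+1/n)^{-n}\,V^*\ge V^*/e$, together with this value.
\end{theorem}

\begin{proof}
Solve LP~\eqref{lp}. By Lemma~\ref{lem:lp}, we may apply Theorem~\ref{thm:round} to the solution with $m=n$. The objective is a nonnegative combination of the probabilities $\Pr_\omega[p_i\ge t_i]$.
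\end{proof}

\begin{remark}
Theorem~\ref{thm:round} controls all thresholds at once. The $1/e$ guarantee therefore extends to receivers with many actions, as long as the sender gets from each receiver a nonnegative, nondecreasing, right-continuous step function of his posterior. One only needs to add the jump points to $\Theta$.
\end{remark}

\section{Computational Hardness of Beating $1/e$}
\label{sec:hard}

\begin{theorem}
\label{thm:hard}
For every $\epsilon>0$, it is NP-hard to approximate $V^*$ within a factor of $1/e+\epsilon$. This holds even if $u(S)=|S|$, the hierarchy is acyclic, and its depth, the prior and the set of thresholds depend only on $\epsilon$.
\end{theorem}

The construction has two kinds of receivers. Picture the mass of state $1$ as an interval $[0,N]$. A \emph{marker} with index $a$ is meant to learn whether a hidden point of this interval lies above $a$. A \emph{buyer} with indices $a<b$ is meant to adopt when the point lies in $(a,b]$, and his ratio threshold is proportional to $b-a$. He is placed below marker $a$ and above marker $b$. The Blackwell conditions allow all buyers to be served together.

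In an actual scheme, however, the markers define a common hidden point, and the buyers with left index $a$ learn its distance $y$ from $a$. These buyers form a chain in which the better informed have lower thresholds. By Lemma~\ref{lem:chain} below, they then yield only about $1/(ey)$, instead of $1/y$. Two issues remain. The markers earn nothing, so the sender need not give them their intended signals; we handle this by repeating the construction at many scales of likelihood ratios. We also need instances in which the buyers \emph{can} all be served; this is where Unique Games enters.

\subsection{Three Tools}
\label{sub:tools}
The first tool is the source of the constant $1/e$.

\begin{lemma}
\label{lem:chain}
Fix a scheme, a number $w>0$, receivers $r_1\succeq\dots\succeq r_m$, and an event $A$ determined by the observation of $r_m$. Let $g_d=w\Pr_0[A\text{ and }L_{r_d}\ge dw]$. Then for every integer $y\ge1$,
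\[
\sum_{y<d\le m}\frac{g_d}{d}\le\frac{\Pr_1[A]}{ey}.
\]
\end{lemma}

\begin{proof}
Assume that $y<m$, and put $P=\Pr_1[A]$. Let $\phi_d(x)=\sum_\sigma\min\{\Pr_1[\sigma],xw\Pr_0[\sigma]\}$, where $\sigma$ ranges over the observations of $r_d$ contained in $A$. Then $\phi_1\le\dots\le\phi_m\le P$, and the slope of $\phi_d$ on $[0,d]$ is at least $g_d$. Hence $jg_j\le\phi_j(j)$ for all $j$, and $g_d\le\phi_d(d)-\phi_{d-1}(d-1)$ for $d\ge2$. Telescoping gives
\[
g_j\le H_j:=\frac1j\Bigl(P-\sum_{d>j}g_d\Bigr).
\]
For $j\ge2$ we have $(j-1)H_{j-1}=jH_j-g_j\ge(j-1)H_j$, so $H_j$ is nonincreasing in $j$. Let $H=H_y$; the claim is trivial if $H=0$. The step function $x\mapsto g_{\lceil x\rceil}$ on $(y,m]$ is bounded by $H$ and has integral $P-yH$. Moving its mass as far left as possible, we get
\[
\sum_{y<d\le m}\frac{g_d}d\le\int_y^m\frac{g_{\lceil x\rceil}}x\,dx\le\int_y^{P/H}\frac Hx\,dx=H\ln\frac P{yH}\le\frac P{ey}.\qedhere
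\]
\end{proof}

A \emph{unique game} consists of a multigraph without isolated vertices, a finite label set $\cL$, and a permutation $\psi_{vv'}$ of $\cL$ for each directed edge $vv'$, with $\psi_{v'v}=\psi_{vv'}^{-1}$. A labeling $\ell$ satisfies $vv'$ if $\ell(v')=\psi_{vv'}(\ell(v))$. The \emph{value} of the game is the largest fraction of edges that a labeling satisfies.

\begin{fact}[\cite{OAI26}, conjectured in~\cite{Kho02}]
\label{fact:ug}
For every $\eta\in(0,1/2)$ there is a label set for which it is NP-hard to distinguish unique games of value at least $1-\eta$ from unique games of value at most $\eta$.
\end{fact}

For the last tool, call a pair $(x,y)$ of random vectors in $\{0,1\}^I$ \emph{$(\rho,\alpha)$-bounded} if the following conditions hold. The pairs $(x_i,y_i)$ are independent across $i\in I$. The bits $x_i$ and $y_i$ are nonconstant, and their correlation coefficient is at most $\rho$ in absolute value. Each value of $(x_i,y_i)$ has probability $0$ or at least $\alpha$.

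\begin{lemma}
\label{lem:lists}
For all $\rho,\delta\in(0,1)$ there is $\gamma>0$ such that for every $\alpha>0$ there is $\Lambda$ with the following property. To every function $f:\{0,1\}^I\to[0,1]$, together with a product measure on its domain, one can assign a set $\cI(f)=\cI(1-f)\subseteq I$ of size at most $\Lambda$. If $(x,y)$ is $(\rho,\alpha)$-bounded, $\E[f(x)]\ge\delta$, $\E[g(y)]\ge\delta$ and $\E[f(x)g(y)]<\gamma$, then $\cI(f)\cap\cI(g)\ne\emptyset$, where the sets are taken with respect to the laws of $x$ and $y$.
\end{lemma}

This is a standard consequence of~\cite{Mos10}; see Appendix~\ref{app:lists}. It is important for us that $\gamma$ does not depend on $\alpha$.

\subsection{The Reduction}
\label{sub:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $N$ be a large integer. Throughout, $O(\cdot)$ hides only absolute constants. We map a unique game to a persuasion instance such that
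\begin{equation}
\label{eq:goal}
\begin{aligned}
\text{game value}\ge1-\eta\quad&\Longrightarrow\quad V^*\ge\ln N-O(1),\\
\text{game value}\le\eta\quad&\Longrightarrow\quad V^*\le\tfrac1e\ln N+O(1).
\end{aligned}
\end{equation}
The instance has weights, which we remove in the last step. For $N$ large in terms of $\epsilon$, the theorem then follows from Fact~\ref{fact:ug}.

\paragraph{Step 1: Choosing constants and scales.} Let $\delta=N^{-3}$ and $\rho=\sqrt{1-1/N}$, and take $\gamma$ from Lemma~\ref{lem:lists}. Choose an integer $D$, and then an integer $M$, so large that $\zeta:=3/\ln M$ satisfies
\begin{equation}
\label{eq:const}
\zeta\le\delta\qquad\text{and}\qquad\frac{N^2}\gamma\Bigl(\frac1D+D\zeta\Bigr)\le\frac\delta2.
\end{equation}
In particular, $M\ge e^{3N^3}$. Two more constants will be fixed later: first a large integer $Q$, and then a small $\eta>0$. Neither depends on the unique game or on its label set.

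Let $T=3N^{N+1}$. We define a random triple of \emph{scales} $s_1<s_2<s_3$ in $[T]$. Draw $i$ uniformly from $[N]$. Then draw $s_1$, $s_2-s_1$ and $s_3-s_2$ independently and uniformly from $[N^{N+1}]$, $[N^i]$ and $[N^{i+1}]$, respectively.

Each of the pairs $(s_1,s_2-s_1)$, $(s_1,s_3-s_1)$ and $(s_2,s_3-s_2)$ is within total variation distance $1/N$ of $(s_1,s_3-s_2)$. For the first pair, the two mixtures over $i$ share $N-1$ of their $N$ components. For the other two, a uniform variable is shifted by at most a $1/N$ fraction of its range. Hence
\begin{equation}
\label{eq:pairs}
(s_1,s_2),\ (s_1,s_3),\ (s_2,s_3)\ \text{ are pairwise within total variation distance }2/N.
\end{equation}

\paragraph{Step 2: Constructing a hierarchy of classes.} Put $h_a=1-a/N$, $\theta_s=M^{-s}/(2N)$ and $w_s=2(1-1/N)M^s$. We define two kinds of \emph{classes}, each with an experiment.
\begin{itemize}
\item The \emph{marker class} $(a,s)$, for $a\in[N-1]$ and $s\in[T]$, has signals $\hi$ and $\lo$, with $\Pr_1[\hi]=h_a$ and $\Pr_0[\hi]=h_aM^{-s}$.
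\item The \emph{buyer class} $(a,b,s,s')$, for $a<b$ in $[N-1]$ and $s<s'$ in $[T]$, has signals $\hi$, $\md$ and $\lo$. Its experiment is a garbling of that of $(a,s')$. The signal $\hi$ is changed to $\md$ with probability $1-h_b/h_a$, and the signal $\lo$ is changed to $\md$ with probability $\theta_s$.
\end{itemize}
For a buyer class, $\Pr_1[\md]\ge(b-a)/N$. Also, $\Pr_0[\md]=(h_a-h_b)M^{-s'}+(1-h_aM^{-s'})\theta_s$ lies between $(1-1/M)\theta_s$ and $(1+2N/M)\theta_s$. Therefore
\begin{equation}
\label{eq:mid}
\frac{\Pr_1[\md]}{\Pr_0[\md]}\ge2(b-a)M^s\Bigl(1-\frac1{2N}\Bigr),\qquad w_s\,{\Pr}_0[\md]\ge\frac{1-2/N}N.
\end{equation}

We connect the classes by the following arcs. Each arc comes with a garbling that maps the experiment of its tail to the experiment of its head.
\begin{enumerate}[label=(A\arabic*)]
\item $(a,s)\to(a',s)$ for $a<a'$. Change $\hi$ to $\lo$ with probability $1-h_{a'}/h_a$.
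\item $(a,s')\to(a,a+1,s,s')$, with the garbling that defines the head, and $(a,b,s,s')\to(a,b+1,s,s')$. For the latter, change $\hi$ to $\md$ with probability $1-h_{b+1}/h_b$.
\item $(a,b,s,s')\to(b,s')$. Change $\md$ to $\lo$.
\item $(a,N-1,s,s')\to(a',s)$ for $a'\ge a$.
\end{enumerate}
To define the garbling in (A4), let $\beta_\omega$ be the probability in state $\omega$ that the buyer's signal is not $\lo$. Since $h_a\ge1/N$,
\[
\beta_0\le h_aM^{-s-1}+\theta_s\le h_aM^{-s}<h_a\le\beta_1.
\]
The affine map $f$ with $f(\beta_0)=h_aM^{-s}$ and $f(\beta_1)=h_a$ has slope in $[0,1]$ and a fixed point in $[\beta_0,\beta_1]$. So it maps $[0,1]$ into itself. Output $\hi$ with probability $f(0)$ on the signal $\lo$, and with probability $f(1)$ on the other signals. This yields the experiment of $(a,s)$; if $a'>a$, continue with (A1).

The graph of classes is acyclic. Indeed, read a marker as having $b=a$. Along every arc, either the last index decreases, or it stays the same and $(a,b)$ increases lexicographically.

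\paragraph{Step 3: Constructing the persuasion instance.} A \emph{random vertex} of the unique game is the tail of a uniformly random directed edge. A \emph{table} for a class $\chi$ is an array $x=(x_{\omega,q,l})$ of signals of $\chi$, indexed by $\omega\in\{0,1\}$, $q\in[Q]$ and $l\in\cL$. In a \emph{random table} the entries are independent, and $x_{\omega,q,l}$ is distributed as the signal of $\chi$ in state $\omega$.

A receiver will be a rooted tree whose nodes carry a class, a vertex and a table. We define a distribution $\cR(\chi,v,x)$ over such trees recursively. The root carries $(\chi,v,x)$. For every arc $\chi\to\chi'$, the root has $D+1$ children, all generated independently.
\begin{itemize}
\item One \emph{local} child. Obtain a table $y$ by applying the garbling of the arc independently to each entry of $x$. Draw the child from $\cR(\chi',v,y)$.
\item $D$ \emph{remote} children. For each of them, draw a uniformly random edge $vv'$ out of $v$. Let $y_{\omega,q,\psi_{vv'}(l)}$ be an independent garbling of $x_{\omega,q,l}$, for all $\omega,q,l$. Draw the child from $\cR(\chi',v',y)$.
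\end{itemize}
Let $\cR(\chi,v)$ be this distribution when $x$ is a random table. Its local child of class $\chi'$ has distribution $\cR(\chi',v)$. Every tree has at most $B$ nodes, where $B$ depends only on $N$ and $D$. So for fixed $\cL$ there are polynomially many trees.

The receivers are all the trees in the supports of the distributions $\cR(\chi,v)$. The hierarchy has an edge from each receiver to each of his children, viewed as trees. Markers have weight $0$ and threshold $1$. A buyer $r$ of class $\chi=(a,b,s,s')$ has ratio threshold $(b-a)w_s$ and weight
\[
\lambda_r=\Pr[(s_2,s_3)=(s,s')]\cdot\frac{w_s}{b-a}\cdot\Pr[\cR(\chi,v)=r],
\]
where $v$ is a random vertex. The total weight is at most $2N^2M^T$. We set the prior to $\mu=1/(2N^2M^T)$, so that state $1$ contributes at most $1$ to the value of any scheme.

\paragraph{Step 4: A good labeling serves almost all buyers.} Suppose that $\ell$ satisfies a $1-\eta$ fraction of the edges. In state $\omega$, the sender draws $q\in[Q]$ uniformly. To each receiver whose root carries $(\chi,v,x)$ she sends $x_{\omega,q,\ell(v)}$. A receiver observes the vector of messages at all the nodes of his tree.

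Fix a buyer class $\chi=(a,b,s,s')$, and draw $r\sim\cR(\chi,v)$ for a random vertex $v$. Each edge drawn during the construction of $r$ is marginally uniform. We will choose $\eta\le1/(BN)$, so with probability at least $1-1/N$ all these edges are satisfied. Condition on any such choice of edges. Then for each $\omega$, the $Q$ vectors that correspond to $q=1,\ldots,Q$ are independent samples from the following law $P_\omega$. The root entry is a signal of $\chi$ in state $\omega$, and the entry of each child is an independent garbling of the entry of its parent.

The laws $P_0,P_1$ do not depend on the unique game, and the ratio $P_1/P_0$ at any vector equals the likelihood ratio of its root entry. By the law of large numbers, we can fix $Q$ so that the following holds with probability at least $1-1/N$, for every class. In both states, the empirical frequency of every vector is within a factor $1\pm1/(8N)$ of its probability under $P_\omega$.

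These frequencies are exactly the probabilities of the observations of $r$. So whenever his own message is $\md$, \eqref{eq:mid} gives
\[
L_r\ge\Bigl(1-\frac1{4N}\Bigr)\cdot2(b-a)M^s\Bigl(1-\frac1{2N}\Bigr)\ge(b-a)w_s,
\]
and he adopts. In state $0$ this happens with probability at least $(1-1/(8N))\Pr_0[\md]$. Using~\eqref{eq:mid} again,
\begin{equation}
\label{eq:yes}
V^*\ge\bigl(1-O(1/N)\bigr)\sum_{1\le a<b\le N-1}\frac1{N(b-a)}\ge\ln N-O(1).
\end{equation}

\paragraph{Step 5: Likelihood ratios rarely drop up the hierarchy.} From now on, suppose that the game has value at most $\eta$, and fix any scheme. An \emph{outcome} consists of the messages, drawn in state $1$, and an independent uniform $\xi\in[1/3,2/3]$. For an integer $j$, say that receiver $r$ is \emph{above $j$} if $L_r\ge M^{j+\xi}$, and \emph{below $j$} otherwise. We claim that for all $r\succeq r'$ and all $j$,
\begin{equation}
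\label{eq:inv}
\Pr[r\text{ is below }j\text{ and }r'\text{ is above }j]\le\zeta.
\end{equation}
If $L_{r'}=\infty$, then $L_r=\infty$. Now fix an observation $\sigma'$ of $r'$ with finite ratio $L'>0$, and fix $z\ge1$. The event $A=\sigma'\cap\{L_r\le L'/z\}$ is a union of observations of $r$, so $\Pr_1[A]\le(L'/z)\Pr_0[A]\le\Pr_1[\sigma']/z$. Thus the positive part of $\ln(L_{r'}/L_r)$, read as $0$ when $L_r=\infty$, has expectation at most $1$. Since $\xi\ln M$ is uniform on an interval of length $1/\zeta$, \eqref{eq:inv} follows.

\paragraph{Step 6: The markers at a vertex agree.} Fix an integer $j$ and a scale $s$. For a given outcome, let $f_{a,v}(x)$ be the probability that a receiver drawn from $\cR((a,s),v,x)$ is above $j$. Let $F_a(v)$ be the mean of $f_{a,v}$ on a random table. Call $v$ \emph{split} for $(j,s)$ if there are indices $a$ and $a'\ge a+2$ with $F_a(v)\le1-\delta$ and $F_{a'}(v)\ge\delta$. We claim that, over the outcome and a random vertex,
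\begin{equation}
\label{eq:split}
\Pr[v\text{ is split for }(j,s)]\le\delta.
\end{equation}

For $a<a'$ and a directed edge $vv'$, let
\[
\Gamma_{vv'}(a,a')=\E\bigl[(1-f_{a,v}(x))\,f_{a',v'}(y)\bigr].
\]
Here $x$ is a random table of class $(a,s)$, and $y$ is obtained from it as for a remote child of class $(a',s)$ along $vv'$. Given the outcome, $v$ and $x$, the $D$ remote children of class $(a',s)$ are above $j$ independently, each with some probability $p$. Let $\beta$ be the probability that the root is below $j$ while one of these children is above $j$. Then $1-f_{a,v}(x)\le(1-p)^D+\beta$, and hence
\[
(1-f_{a,v}(x))\,p\le\frac1D+\beta.
\]
By~\eqref{eq:inv}, $\E[\beta]\le D\zeta$. So the mean of $\Gamma_{vv'}(a,a')$, over the outcome and a uniform directed edge, is at most $1/D+D\zeta$. Call $vv'$ \emph{leaky} if $\Gamma_{vv'}(a,a')\ge\gamma$ or $\Gamma_{v'v}(a,a')\ge\gamma$ for some $a<a'$. By Markov's inequality and~\eqref{eq:const}, a uniform edge is leaky with probability at most $\delta/2$.

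Under (A1), two corresponding entries of $x$ and $y$ are bits that never take the values $(\lo,\hi)$. Their correlation coefficient therefore lies between $0$ and $\sqrt{h_{a'}/h_a}\le\rho$. Their other three joint values have probability at least some $\alpha>0$ that depends only on $N$ and $M$. Take $\Lambda$ from Lemma~\ref{lem:lists}, and fix
\[
\eta=\min\Bigl\{\frac1{BN},\ \frac\delta{2(N\Lambda)^2}\Bigr\}.
\]
Let the \emph{list} of $v$ consist of the labels $l$ such that $(\omega,q,l)\in\cI(f_{a,v})$ for some $a,\omega,q$. It has at most $N\Lambda$ labels.

Suppose that $v$ is split, with witnesses $a$ and $a'$, and that $vv'$ is not leaky. If $F_{a+1}(v')\ge1/2$, apply Lemma~\ref{lem:lists} to $1-f_{a,v}$ and $f_{a+1,v'}$. Otherwise, apply it to $1-f_{a+1,v'}$ and $f_{a',v}$. In both cases, $\psi_{vv'}$ maps some label in the list of $v$ to a label in the list of $v'$.

Now label every vertex uniformly at random from its list, or arbitrarily if the list is empty. Each edge as above is satisfied with probability at least $(N\Lambda)^{-2}$. So for every outcome, such edges form at most an $\eta(N\Lambda)^2\le\delta/2$ fraction of all edges. This proves~\eqref{eq:split}.

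We define the \emph{hidden point} at $v$ as $W(j,s)=\sum_{a=1}^{N-1}F_a(v)\in[0,N]$. If $v$ is not split, then
\begin{equation}
\label{eq:point}
F_a(v)>1-\delta\ \text{ for }a\le W(j,s)-4,\qquad F_a(v)<\delta\ \text{ for }a\ge W(j,s)+4.
\end{equation}
To see this, let $a_0$ be the least $a$ with $F_a(v)\le1-\delta$, or $a_0=N$ if there is none. Then $F_a(v)>1-\delta$ for $a<a_0$, and $F_a(v)<\delta$ for $a\ge a_0+2$. In particular, $|W(j,s)-a_0|\le2$.

\paragraph{Step 7: The hidden point is stable across scales.} Draw independently an outcome, a random vertex $v$ and the triple $(s_1,s_2,s_3)$. For each $a\in[N-2]$, draw a marker $m^{\rm top}_a\sim\cR((a,s_3),v)$. Following local children from him, we find:
\begin{itemize}
\item buyers $r_{a,a+1}\succeq\dots\succeq r_{a,N-1}$, where $r_{ab}$ has class $(a,b,s_2,s_3)$;
\item a marker $m^{\rm side}_{ab}$ of class $(b,s_3)$, who is a child of $r_{ab}$;
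\item markers $m^{\rm bot}_{aa'}$ of class $(a',s_2)$, for $a'\ge a$, who are children of $r_{a,N-1}$.
\end{itemize}
Conditional on the outcome, $v$ and the triple, each of these receivers has distribution $\cR(\chi,v)$ for his class $\chi$.

Write $W_{12}=W(s_1,s_2)$, $W_{13}=W(s_1,s_3)$ and $W_{23}=W(s_2,s_3)$. By~\eqref{eq:pairs}, their expectations differ by at most $2$. We always have $W_{23}\le W_{13}$, since a receiver above $s_2$ is also above $s_1$. Next, apply~\eqref{eq:inv} with $j=s_1$ to $m^{\rm top}_a\succeq m^{\rm bot}_{aa}$ for each $a\le N-2$. Bounding the term $a=N-1$ by $1$, we get $\E[(W_{12}-W_{13})^+]\le1+N\zeta$. Together these facts give
\begin{equation}
\label{eq:stable}
\E|W_{12}-W_{13}|=O(1),\qquad\E|W_{12}-W_{23}|=O(1).
\end{equation}

\paragraph{Step 8: Bounding the sender's value.} Let $w=w_{s_2}$, and define
\[
Z_{ab}=\frac w{L_{r_{ab}}}\,\I\{L_{r_{ab}}\ge(b-a)w\}\in\Bigl[0,\frac1{b-a}\Bigr].
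\]
For any event $A$ determined by the observation of $r$, and any finite $c>0$, we have $\Pr_0[A\text{ and }L_r\ge c]=\E_1[\I_A\I\{L_r\ge c\}/L_r]$. By the choice of the weights and of the prior, the value of the scheme is therefore at most
\[
1+\E\Bigl[\sum_{a<b}\frac{Z_{ab}}{b-a}\Bigr].
\]
For a fixed $a$, or for a fixed $b$, the terms of this sum add up to at most $\sum_d d^{-2}\le2$. In particular, the sum never exceeds $2N$.

Let $\cG$ be the event that the following hold for all applicable $a,b,a'$.
\begin{enumerate}[label=(\roman*)]
\item If $a\ge W_{13}+4$, then $m^{\rm top}_a$ and $r_{ab}$ are below $s_1$.
\item If $b\le W_{23}-4$, then $m^{\rm side}_{ab}$ and $r_{ab}$ are above $s_2$.
\item The marker $m^{\rm bot}_{aa'}$ is above $s_1$ if $a'\le W_{12}-4$, and below $s_1$ if $a'\ge W_{12}+4$.
\end{enumerate}
By~\eqref{eq:inv}, \eqref{eq:split}, \eqref{eq:point} and a union bound, $\cG$ fails with probability $O(N^2(\delta+\zeta))=O(1/N)$. So the complement of $\cG$ contributes $O(1)$ to the value.

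Let $y_a$ be the number of markers $m^{\rm bot}_{aa'}$, with $a'\ge a$, that are above $s_1$. On $\cG$, item (iii) gives
\begin{equation}
\label{eq:y}
W_{12}-a-4\le y_a\le\max\{0,\ W_{12}-a+5\}.
\end{equation}
We divide the pairs $a<b$ into three groups.

\emph{Pairs with $y_a=0$.} On $\cG$, such a pair has $a\ge W_{12}-4$. If also $a\ge W_{13}+4$, then (i) gives $L_{r_{ab}}<M^{s_1+2/3}<w$, so $Z_{ab}=0$. At most $|W_{12}-W_{13}|+9$ values of $a$ remain, and each contributes at most $2$. By~\eqref{eq:stable}, the expected total is $O(1)$.

\emph{Pairs with $b-a\le y_a$.} On $\cG$, such a pair has $b\le W_{12}+5$. If also $b\le W_{23}-4$, then (ii) gives $Z_{ab}\le2M^{-1/3}\le N^{-2}$, so all these pairs together contribute at most $1$. At most $|W_{12}-W_{23}|+10$ values of $b$ remain, and each contributes at most $2$. By~\eqref{eq:stable}, the expected total is again $O(1)$.

\emph{Pairs with $1\le y_a<b-a$.} Here we do not restrict to $\cG$. Condition on everything except the messages. Then each event $\{y_a=y\}$ is determined by the observation of $r_{a,N-1}$, who dominates all the markers being counted. Apply Lemma~\ref{lem:chain} to this event and to the chain $r_d=r_{a,a+d}$. Summing over $y\ge1$ and over $a$, the expected total of this group is at most
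\[
\frac1e\,\E\Bigl[\sum_{a:\,y_a\ge1}\frac1{y_a}\Bigr].
\]
The inner sum is always at most $N$. On $\cG$, \eqref{eq:y} bounds it by $10+\sum_{i=1}^N1/i$. So this group contributes at most $\frac1e\ln N+O(1)$. This completes the proof of~\eqref{eq:goal}.

\paragraph{Step 9: Removing the weights.} Let $n$ be the number of receivers constructed. Rounding each weight down to a multiple of $1/n$ changes $V^*$ by at most $1$. Now replace each receiver $r$ by $n\lambda_r$ copies of weight $1$. For $r\ne r'$, let every copy of $r$ dominate every copy of $r'$ iff $r\succeq r'$. The new instance has polynomial size and constant depth.

Its optimal value is $n$ times that of the rounded instance. In one direction, send to each copy the entire observation of the original receiver. In the other direction, for each $r$ that has a copy, choose the copy most likely to adopt and send $r$ the entire observation of that copy; send nothing to the remaining receivers. In both cases, the receivers concerned learn exactly what they are sent.
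\end{proof}

\begin{corollary}
\label{cor:gap}
For every $\epsilon>0$ there are an acyclic hierarchy, a prior, thresholds and a Blackwell-monotone family $\pi_1,\ldots,\pi_n$ such that no scheme satisfies $\Pr[p_i\ge t_i]\ge(1/e+\epsilon)\Pr_{\pi_i}[p\ge t_i]$ for all $i$. This statement does not depend on Fact~\ref{fact:ug}.
\end{corollary}

\begin{proof}
Take a unique game with two vertices, $|\cL|\ge1/\eta$ labels, and one edge for each cyclic shift of the labels. Its value is $1/|\cL|\le\eta$, so the instance of Step 3 has $V^*\le\frac1e\ln N+O(1)$. Give each receiver the experiment of his class as a target. This family is Blackwell-monotone by Step 2. By~\eqref{eq:mid}, the sum in~\eqref{eq:yes} shows that $\sum_r\lambda_r\Pr_{\pi_r}[p\ge t_r]\ge\ln N-O(1)$.
\end{proof}

\section{Approximate Tractability Beyond Two States}
\label{sec:many}
Suppose now that there are $k\ge2$ states, with a full-support prior $(\mu_\omega)$. Let $\alpha_{i\omega}$ be $\mu_\omega$ times the gain of receiver $i$ from adopting in state $\omega$; these numbers may have any signs. Receiver $i$ adopts iff $\sum_\omega\alpha_{i\omega}\Pr_\omega[\sigma_i]\ge0$. The sender has weights $\lambda_i^\omega\ge0$.

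\begin{proposition}
\label{pro:many}
Let $J=\lceil\log_2(2k)\rceil$. For every hierarchy, a scheme of value at least $V^*/(8ekJ)$ can be computed in time polynomial in the input size.
\end{proposition}

The idea is that a receiver who adopts in a state he dislikes must consider some state he likes fairly likely. We choose such a pair of states publicly and solve the resulting binary problem.

\begin{proof}[Proof of Proposition~\ref{pro:many}]
Fix an optimal scheme, and write $V^*=V^++V^-$, where $V^+$ collects the payoff from the pairs $(i,\omega)$ with $\alpha_{i\omega}\ge0$. For states $g,b$ with $\alpha_{ig}>0>\alpha_{ib}$, put $c_{igb}=|\alpha_{ib}|/\alpha_{ig}$ and $L_i^{gb}=\Pr_g[\sigma_i]/\Pr_b[\sigma_i]$.

Suppose that $i$ adopts in a state $b$ with $\alpha_{ib}<0$. Then $\sum_g\min\{1,L_i^{gb}/c_{igb}\}\ge1$, where $g$ ranges over the states with $\alpha_{ig}>0$. For every $x\ge0$ we have $\min\{1,x\}\le2^{-J}+\sum_{j=1}^J2^{-j}\I\{x\ge2^{-j}\}$. Since $k2^{-J}\le1/2$, it follows that
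\[
V^-\le2\sum_{g\ne b}\sum_{j=1}^J2^{-j}\mu_bU_{gbj}.
\]
Here $U_{gbj}$ is the maximum, over all schemes for the two states $g$ and $b$, of
\[
\sum_{i:\ \alpha_{ig}>0>\alpha_{ib}}\lambda_i^b\,{\Pr}_b\bigl[L_i^{gb}\ge2^{-j}c_{igb}\bigr].
\]
Theorem~\ref{thm:alg} gives a scheme $\Sigma_{gbj}$ that attains at least $U_{gbj}/e$.

Let $z=1/(4kJ)$. The sender announces the triple $(g,b,j)$ to all receivers with probability $z$ in state $g$, with probability $2^{-j}z$ in state $b$, and never in other states. She then runs $\Sigma_{gbj}$. These announcements use at most half of the probability of each state. With the remaining probability she reveals the state.

After the announcement $(g,b,j)$, a receiver with $\alpha_{ig}>0>\alpha_{ib}$ adopts iff his likelihood ratio under $\Sigma_{gbj}$ is at least $2^{-j}c_{igb}$. The value is therefore at least $V^+/2+zV^-/(2e)\ge V^*/(8ekJ)$.
\end{proof}

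\begin{remark}
The exponent of $k$ cannot be improved, already for public persuasion. This follows from a graph reduction in the style of~\cite{DX17}. Let the states and the receivers both be the $k$ vertices of a graph, with a uniform prior and $u(S)=|S|$. Receiver $i$ gains $1$ in state $i$, $-2$ in the neighboring states, and $-1/k$ in the other states. Under a public signal, the adopters form an independent set. If the graph is $\chi$-colorable, revealing the color of the state persuades its whole color class, which gives value at least $k/\chi$. Unless $NP\subseteq ZPP$, graphs with chromatic number at most $k^\epsilon$ cannot be distinguished in polynomial time from graphs whose independent sets have size at most $k^\epsilon$~\cite{FK98}. This rules out a ratio better than $k^{-1+2\epsilon}$.
\end{remark}

\section{Conclusions and Future Work}
\label{sec:conclusion}
With two states and a modular utility, the move from forests to arbitrary hierarchies changes the best polynomial-time guarantee from $1$ to $1/e$. The same constant measures how far Blackwell-ordered beliefs can be from beliefs generated by nested signals. The optimal guarantee comes from the LP already used for forests, followed by one sequential search that all receivers share.

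Several questions remain. Our hard instances are deep and have a small prior, and it would be interesting to find the threshold for each fixed depth or prior. The ratio for $k$ states is determined only up to a factor of $k^{o(1)}$. Finally, our scheme controls each receiver's marginal distribution but not the correlations between receivers, so non-modular utilities on general hierarchies will need further ideas.

\begin{thebibliography}{99}
\small

\bibitem{AB19} I.~Arieli and Y.~Babichenko. Private Bayesian persuasion. \emph{Journal of Economic Theory}, 182:185--217, 2019.

\bibitem{AY79} J.~Az\'ema and M.~Yor. Une solution simple au probl\`eme de Skorokhod. In \emph{S\'eminaire de Probabilit\'es XIII}, 1979.

\bibitem{BB16} Y.~Babichenko and S.~Barman. Computational aspects of private Bayesian persuasion. arXiv:1603.01444, 2016.

\bibitem{BTXZ22} Y.~Babichenko, I.~Talgam-Cohen, H.~Xu, and K.~Zabarnyi. Multi-channel Bayesian persuasion. In \emph{ITCS}, 2022. arXiv:2111.09789.

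\bibitem{BK09} N.~Bansal and S.~Khot. Optimal long code test with one free bit. In \emph{FOCS}, 2009.

\bibitem{BFK22} B.~Brooks, A.~Frankel, and E.~Kamenica. Information hierarchies. \emph{Econometrica}, 90(5):2187--2214, 2022.

\bibitem{CGX20} O.~Candogan, Y.~Guo, and H.~Xu. On information design with spillovers. SSRN 3537289, 2020.

\bibitem{DX17} S.~Dughmi and H.~Xu. Algorithmic persuasion with no externalities. In \emph{EC}, pages 351--368, 2017.

\bibitem{FK98} U.~Feige and J.~Kilian. Zero knowledge and the chromatic number. \emph{Journal of Computer and System Sciences}, 57(2):187--199, 1998.

\bibitem{FM01} J.~A.~Fill and M.~Machida. Stochastic monotonicity and realizable monotonicity. \emph{Annals of Probability}, 29(2):938--978, 2001.

\bibitem{GP25} S.~Galperti and J.~Perego. Games with information constraints: Seeds and spillovers. \emph{Theoretical Economics}, 20:667--711, 2025.

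\bibitem{HQY25} N.~Haghtalab, M.~Qiao, and K.~Yang. Leakage-robust Bayesian persuasion. In \emph{EC}, 2025. arXiv:2411.16624.

\bibitem{Jak15} S.~K.~Jakobsen. A numbers-on-foreheads game. arXiv:1502.02849, 2015.

\bibitem{Jui16} N.~Juillet. Peacocks parametrised by a partially ordered set. In \emph{S\'eminaire de Probabilit\'es XLVIII}, 2016.

\bibitem{KG11} E.~Kamenica and M.~Gentzkow. Bayesian persuasion. \emph{American Economic Review}, 101(6):2590--2615, 2011.

\bibitem{Kel72} H.~G.~Kellerer. Markov-Komposition und eine Anwendung auf Martingale. \emph{Mathematische Annalen}, 198:99--122, 1972.

\bibitem{Kho02} S.~Khot. On the power of unique 2-prover 1-round games. In \emph{STOC}, pages 767--775, 2002.

\bibitem{KR08} S.~Khot and O.~Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. \emph{Journal of Computer and System Sciences}, 74(3):335--349, 2008.

\bibitem{KMTV11} A.~Kumar, R.~Manokaran, M.~Tulsiani, and N.~K.~Vishnoi. On the optimality of a class of LP-based algorithms. arXiv:0912.1776, 2009.

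\bibitem{Mos10} E.~Mossel. Gaussian bounds for noise correlation of functions. \emph{Geometric and Functional Analysis}, 19:1713--1756, 2010. arXiv:math/0703683.

\bibitem{OAI26} OpenAI. The Unique Games Theorem. Preprint, September 23, 2026. \url{https://github.com/openai/math}.

\bibitem{Per86} E.~Perkins. The Cereteli--Davis solution to the $H^1$-embedding problem and an optimal embedding in Brownian motion. In \emph{Seminar on Stochastic Processes, 1985}, 1986.

\bibitem{Str65} V.~Strassen. The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics}, 36(2):423--439, 1965.

\bibitem{Sve13} O.~Svensson. Hardness of vertex deletion and project scheduling. \emph{Theory of Computing}, 9:759--781, 2013.

\bibitem{Zab26} K.~Zabarnyi. Designing information in a forest: Algorithmic aspects. arXiv:2611.16327, 2026.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:lists}}
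\label{app:lists}
For a function $f$ on a product space, the \emph{influence} $\Inf_i(f)$ is the expected variance of $f$ over coordinate $i$ when the other coordinates are fixed. We use the following case of Mossel's bound. For two bits, the maximal correlation in his statement is the absolute value of the correlation coefficient. The constant $\gamma_0$ can be taken to be half of the Gaussian probability that he denotes by $\underline\Gamma_\rho(\delta,\delta)$.

\begin{fact}[{\cite[Theorem~1.14 and Proposition~1.15]{Mos10}}]
\label{fact:mossel}
For all $\rho,\delta\in(0,1)$ there is $\gamma_0\in(0,1)$ such that for every $\alpha>0$ there is $\tau>0$ with the following property. Let $(x,y)$ be $(\rho,\alpha)$-bounded, and let $f,g$ take values in $[0,1]$, with $\E[f(x)]\ge\delta$ and $\E[g(y)]\ge\delta$. If $\min\{\Inf_i(f),\Inf_i(g)\}\le\tau$ for every $i$, then $\E[f(x)g(y)]\ge\gamma_0$.
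\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
Let $\gamma=\gamma_0/2$ and $\theta=\gamma(1-\rho)/2$. Let $\tilde f$ be the average of $f$ after each coordinate is independently resampled with probability $\theta$. It takes values in $[0,1]$ and has the same mean as $f$. Define $\cI(f)=\{i:\Inf_i(\tilde f)>\tau\}$, which equals $\cI(1-f)$.

Expand $f$ in the orthonormal basis of products of standardized bits, with coefficients $\hat f(S)$. Passing to $\tilde f$ multiplies $\hat f(S)$ by $(1-\theta)^{|S|}$. Hence
\[
\sum_i\Inf_i(\tilde f)=\sum_S|S|(1-\theta)^{2|S|}\hat f(S)^2\le\frac1\theta,
\]
and so $|\cI(f)|\le\Lambda:=\lceil1/(\theta\tau)\rceil$.

Let $\rho_i$ be the correlation coefficient of $x_i$ and $y_i$. Then $\E[f(x)g(y)]=\sum_S\hat f(S)\hat g(S)\prod_{i\in S}\rho_i$. By the Cauchy--Schwarz inequality,
\[
\bigl|\E[f(x)g(y)]-\E[\tilde f(x)\tilde g(y)]\bigr|\le\max_{d\ge0}\,2\theta d\rho^d\le\frac{2\theta}{1-\rho}=\gamma.
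\]
So $\E[f(x)g(y)]<\gamma$ implies $\E[\tilde f(x)\tilde g(y)]<\gamma_0$. Fact~\ref{fact:mossel} then gives a coordinate in $\cI(f)\cap\cI(g)$.
\end{proof}

\end{document}
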